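\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\title[An explicit Hessian energy with a singular minimizer]{An explicit uniformly convex Hessian energy with a singular minimizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
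\begin{abstract}
We give a short proof of the theorem of Bhattacharya and Skorobogatova that $P(x)/|x|$, where $P$ is Cartan's cubic on $\R^5$, minimizes a smooth, uniformly convex functional of the Hessian. Our integrand is explicit and real analytic: it is a multiple of $|M|^2$ plus a convex trace function of a $3\times3$ matrix that depends linearly on $M$. The proof consists of two identities and the monotonicity of one quintic polynomial. It uses neither null Lagrangians nor an extension theorem.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the regularity of scalar minimizers of
\begin{equation}\label{eq:energy}
 \mathcal E_F(v;\Omega)=\int_\Omega F(D^2v)\dd x,
\end{equation}
where $\Omega\subset\R^n$ is bounded and open, and $F$ is a smooth function on the space $\Sym(n)$ of symmetric matrices for which there are constants $0<\lambda\le\Lambda<\infty$ with
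\begin{equation}\label{eq:ellipticity}
 \lambda|Z|^2\le D^2F(M)[Z,Z]\le\Lambda|Z|^2
 \qquad\text{for all }M,Z\in\Sym(n).
\end{equation}
A function $v\in W^{2,2}(\Omega)$ is a weak solution of the Euler--Lagrange equation if
\begin{equation}\label{eq:EL}
 \int_\Omega DF(D^2v):D^2\varphi\dd x=0
 \qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}

The theorem of De Giorgi and Nash \cite{DG57,Nash58} settles the analogous problem for integrands depending on the gradient. For \eqref{eq:energy}, regularity is known when $n=2$ \cite{Nec67} and for $C^{2,\alpha}$ solutions \cite{BW21}, while solutions with bounded Hessian are smooth off a closed set of codimension greater than two \cite{BS25}. Bhattacharya \& Skorobogatova \cite{BS26} recently showed that singularities do occur when $n\ge5$. Their minimizer is built from Cartan's isoparametric cubic \cite{Car39},
\[
 P(x)=x_1^3+\frac{3x_1}{2}\bigl(x_3^2+x_4^2-2x_5^2-2x_2^2\bigr)
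 +\frac{3\sqrt3}{2}\bigl(x_2x_3^2-x_2x_4^2+2x_3x_4x_5\bigr),
\]
by setting
\begin{equation}\label{eq:u}
 u(x)=\frac{P(x)}{|x|}\quad\text{for }x\in\R^5\setminus\{0\},\qquad u(0)=0.
\end{equation}
This function is two-homogeneous and smooth off the origin, so it belongs to $C^{1,1}(\R^5)$. A two-homogeneous function with a second differential at the origin is a quadratic form, and hence even. Since $u$ is odd and nonzero, it has no second differential there.

We prove \cite[Theorem 1.1]{BS26} with an integrand that can be written down. Let $E_1,\dots,E_5\in\Sym(3)$ be the constant matrices determined by
\[
 Q(x)=\sum_{i=1}^5x_iE_i=
 \begin{pmatrix}
 2x_1&\sqrt3x_3&\sqrt3x_4\\
 \sqrt3x_3&-x_1+\sqrt3x_2&\sqrt3x_5\\
 \sqrt3x_4&\sqrt3x_5&-x_1-\sqrt3x_2
 \end{pmatrix},
\]
and define a linear map $\cA\colon\Sym(5)\to\Sym(3)$ by
\begin{equation}\label{eq:A}
 \cA(M)=2\sum_{i,j=1}^5M_{ij}E_iE_j-\frac{11}{4}(\tr M)I.
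\end{equation}
The polynomial
\begin{equation}\label{eq:q}
 q(t)=3t^5-20t^3+63t,\qquad\text{with}\quad q'(t)=15(t^2-2)^2+3,
\end{equation}
is an increasing bijection of $\R$. We may therefore define $f\colon\R\to\R$ by
\begin{equation}\label{eq:f}
 f(q(t))=k(t):=\int_0^ts^3q'(s)\dd s .
\end{equation}

\begin{theorem}\label{thm:main}
The function
\begin{equation}\label{eq:F}
 F(M)=\frac3{32}|M|^2+\tr f\bigl(\cA(M)\bigr)
\end{equation}
is real analytic on $\Sym(5)$ and satisfies \eqref{eq:ellipticity} with $\lambda=\frac3{16}$ and some $\Lambda<\infty$. On every bounded open set $\Omega\subset\R^5$, the function $u$ in \eqref{eq:u} solves \eqref{eq:EL}, and
\begin{equation}\label{eq:gap}
 \mathcal E_F(u+\varphi;\Omega)-\mathcal E_F(u;\Omega)
 \ge\frac\lambda2\int_\Omega|D^2\varphi|^2\dd x
 \qquad\text{for all }\varphi\in W^{2,2}_0(\Omega).
\end{equation}
In particular, no other function minimizes $\mathcal E_F(\,\cdot\,;B_1)$ subject to the boundary conditions $v=P$, $\partial_\nu v=2P$ on $\partial B_1$.
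\end{theorem}

Write $\Sing(v)$ for the set of points near which $v$ is not of class $C^2$. As in \cite[Corollary 1.2]{BS26}, adding variables gives examples in higher dimensions.

\begin{corollary}\label{cor:n}
For every $n\ge5$ there is a real analytic integrand on $\Sym(n)$ that satisfies \eqref{eq:ellipticity} and has a minimizer $v\in W^{2,\infty}(B_1)$ with $\Sing(v)=(\{0\}\times\R^{n-5})\cap B_1$.
\end{corollary}

For vector-valued maps and gradient-dependent energies, the first singular minimizers, due to Ne\v{c}as \cite{Nec77} and Hao, Leonardi \& Ne\v{c}as \cite{HLN96}, came with explicit integrands. \v{S}ver\'ak \& Yan \cite{SY00} lowered the dimension by finding a quadratic null Lagrangian that is coercive along the image of the gradient, and extending it from there to a convex function. Mooney \& Savin \cite{MS16} proved a general extension lemma of this kind. The proof in \cite{BS26} follows this second route. It shows that $D^2u$ embeds the unit sphere, combines two null Lagrangians, and proves a two-point inequality for the combination by eigenvalue estimates, a study of degenerate tangent directions, and compactness. It then applies the lemma of \cite{MS16}. Our proof needs none of these steps, and it makes $F$ analytic rather than only smooth.

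Several of our ingredients come from earlier work. The function $u$ was introduced by Nadirashvili, Tkachev \& Vl\u{a}du\c{t} \cite{NTV12} as a nonclassical solution of a second order equation, and its use in the present problem is due to \cite{BS26}. The trace-free part of $\cA$ is a multiple of the operator $\mathcal T$ of \cite[Section 4]{BS26}. The proof of \cite[Lemma 4.3]{BS26} already observes that, on the unit sphere, $\mathcal T(D^2u(x))$ shares its eigenvectors with $Q(x)$ and has eigenvalues given by a quintic polynomial in those of $Q(x)$. What we add is a multiple of $(\tr M)I$ that makes the quintic invertible, and the use of its inverse to define $F$. The facts about trace functions in Section~\ref{s:trace} are classical; see \cite{Dav57,Lew96} and, for the Daleckii--Krein formula, \cite[Section V.3]{Bha97}. We include proofs of all of these facts in the form needed here.

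\subsection*{Outline of the argument \& organization}
Put $N(x)=Q(x)/|x|$, and let $\cL$ be the constant coefficient operator with $\cL v=\cA(D^2v)$. In Section~\ref{s:identities} we verify that, away from the origin,
\[
 \cL u=q(N)\qquad\text{and}\qquad \tfrac3{16}\Delta^2u+\tr\cL(N^3)=0 .
\]
The second identity is the Euler--Lagrange equation of $\frac3{32}|M|^2+G(\cA(M))$ at $u$, provided that $DG(\cL u)=N^3$. By the first identity, it is enough to have $DG(q(X))=X^3$ for all $X\in\Sym(3)$. Since $q(t)$ and $t^3$ are both increasing, a convex $G$ with this property exists, namely $G=\tr f$. We check this in Section~\ref{s:trace} and conclude in Section~\ref{s:proofs}.

\section{Notation}

For symmetric matrices, $X:Y=\tr(XY)$ and $|X|^2=X:X$. Gradients of functions on $\Sym(n)$ are taken with respect to this inner product. The $3\times3$ identity matrix is $I$. If $h\colon\R\to\R$ and $X\in\Sym(3)$, then $h(X)$ is obtained by applying $h$ to the eigenvalues of $X$ and keeping the eigenvectors. On $\R^5\setminus\{0\}$ we write
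\[
 r=|x|,\qquad N=r^{-1}Q,\qquad p=r^{-3}P.
\]
For a function $W$ with values in the $3\times3$ matrices, set
\[
 \cD W=\sum_{i=1}^5E_i\,\partial_iW,\qquad
 \cL W=2\cD^2W-\frac{11}4\Delta W .
\]
These operators act on a scalar function $v$ by identifying it with $vI$. Thus $\cL v=\cA(D^2v)$, and the product rule reads $\cD(vW)=(\cD v)W+v\,\cD W$.

\section{Two identities for $u$}\label{s:identities}

All computations in this section take place in $\R^5\setminus\{0\}$. From the formula for $Q$ one reads off
\[
 \tr Q=0,\qquad \tr Q^2=6r^2,\qquad \det Q=2P.
\]
The Cayley--Hamilton theorem therefore gives
\begin{equation}\label{eq:CH}
 N^3=3N+2pI,\qquad \tr N^3=6p .
\end{equation}
The cubic $P$ is harmonic, so $\Delta(r^mP)=m(m+9)r^{m-2}P$. Taking $m=-1$ and $m=-3$, we get
\begin{equation}\label{eq:laplace}
 \Delta u=-8p,\qquad \Delta p=-18r^{-2}p,\qquad \Delta^2u=144r^{-2}p .
\end{equation}
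The remaining derivatives that we need are collected in the next lemma.

\begin{lemma}\label{lem:rules}
We have
\[
 \cD r^m=mr^{m-2}Q,\qquad \cD Q=10I,\qquad \cD(Q^2)=11Q,\qquad \cD P=3Q^2-6r^2I .
\]
\end{lemma}

\begin{proof}
The first formula is immediate. Since $\tr Q^2=6r^2$, the matrices $E_i/\sqrt6$ form an orthonormal basis of the trace-free part of $\Sym(3)$. Hence
\begin{equation}\label{eq:basis}
 \sum_i\tr(E_iB)E_i=6B-2(\tr B)I\qquad\text{for }B\in\Sym(3).
\end{equation}
In components, this says that $\sum_i(E_i)_{ab}(E_i)_{cd}=3\delta_{ac}\delta_{bd}+3\delta_{ad}\delta_{bc}-2\delta_{ab}\delta_{cd}$. Contracting with $B_{bc}$ gives
\[
 \sum_iE_iBE_i=B+3(\tr B)I\qquad\text{for }B\in\Sym(3).
\]
With $B=I$ we obtain $\cD Q=\sum_iE_i^2=10I$, and with $B=Q$ we obtain
\[
 \cD(Q^2)=\sum_i(E_i^2Q+E_iQE_i)=10Q+Q.
\]
Finally, $P=\frac16\tr Q^3$ by \eqref{eq:CH}, so $\partial_iP=\frac12\tr(E_iQ^2)$. The last formula now follows from \eqref{eq:basis} with $B=Q^2$.
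\end{proof}

\begin{proposition}\label{prop:identities}
With $q$ as in \eqref{eq:q},
\begin{align}
 \cL u&=q(N),\label{eq:first}\\
 \tr\cL(N^3)&=-\tfrac3{16}\Delta^2u.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rules}, $\cD u=3r^{-1}Q^2-6rI-r^{-3}PQ$. We differentiate each of the three terms again:
\begin{gather*}
 \cD(r^{-1}Q^2)=11N-N^3,\qquad \cD r=N,\\
 \cD(r^{-3}PQ)=-3pN^2+(3N^3-6N)+10pI.
\end{gather*}
Together with \eqref{eq:CH}, this yields
\[
 \cD^2u=33N-6N^3+3pN^2-10pI=15N+3pN^2-22pI .
\]
Using $\Delta u=-8p$ and then $2pI=N^3-3N$, we find
\[
 \cL u=30N+2p(3N^2-11I)=30N+(N^3-3N)(3N^2-11I)=q(N).
\]

For \eqref{eq:second} we treat the two terms of $N^3=3N+2pI$ separately. Lemma~\ref{lem:rules} gives
\[
 \cD N=10r^{-1}I-r^{-3}Q^2,\qquad \cD^2N=r^{-2}(3N^3-21N).
\]
Since $\tr N=0$ and $\tr N^3=6p$, it follows that $\tr\cL N=36r^{-2}p$. Since $\tr(E_iE_j)=6\delta_{ij}$, we also have $\tr\cL p=(12-\frac{33}4)\Delta p=\frac{15}4\Delta p$. By \eqref{eq:laplace},
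\[
 \tr\cL(N^3)=(108-135)r^{-2}p=-27r^{-2}p=-\tfrac3{16}\Delta^2u.\qedhere
\]
\end{proof}

\section{A convex trace function}\label{s:trace}

We now study the second term of \eqref{eq:F}. All that we use about the polynomial $q$ is
\begin{equation}\label{eq:qbound}
 q'(t)>t^2\qquad\text{for all }t\in\R.
\end{equation}
This holds because $q'(t)-t^2=15w^2-w+1$ with $w=t^2-2$.

\begin{lemma}\label{lem:G}
The function $G(Y)=\tr f(Y)$ is real analytic on $\Sym(3)$, and for all $X,Y,W\in\Sym(3)$,
\[
 DG(q(X))=X^3,\qquad 0\le D^2G(Y)[W,W]\le3|W|^2 .
\]
\end{lemma}

\begin{proof}
For a polynomial $h$ and $X=\operatorname{diag}(t_1,t_2,t_3)$, let $h_{ab}$ be the mean value of $h'$ between $t_a$ and $t_b$, understood as $h'(t_a)$ if $t_a=t_b$. Then
\begin{equation}\label{eq:DK}
 \frac{\mathrm d}{\mathrm ds}\Big|_{s=0}h(X+sZ)=(h_{ab}Z_{ab})_{a,b}\qquad\text{for }Z\in\Sym(3).
\end{equation}
Indeed, for $h(t)=t^m$ both sides have entries $\sum_{j=0}^{m-1}t_a^jt_b^{m-1-j}Z_{ab}$, and both are linear in $h$. All the maps below respect orthogonal conjugation, so it suffices to compute their derivatives at diagonal matrices.

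The polynomial map $X\mapsto q(X)$ is a bijection of $\Sym(3)$, with inverse $Y\mapsto q^{-1}(Y)$. Its differential is invertible by \eqref{eq:DK}, since $q_{ab}>0$. It is therefore a real analytic diffeomorphism. By \eqref{eq:f} we have $G(q(X))=\tr k(X)$ with $k$ a polynomial, so $G$ is real analytic.

Fix a diagonal $X$ and any $W\in\Sym(3)$, and put $Z_{ab}=W_{ab}/q_{ab}$. Differentiating $G(q(X))=\tr k(X)$ in the direction $Z$ gives
\[
 DG(q(X)):W=\sum_ak'(t_a)Z_{aa}=\sum_at_a^3W_{aa}=X^3:W .
\]
Thus $DG(q(X))=X^3$ on all of $\Sym(3)$. Differentiating this identity in the direction $Z$, and applying \eqref{eq:DK} to $c(t)=t^3$, we obtain
\[
 D^2G(q(X))[W,W]=\sum_{a,b}\frac{c_{ab}}{q_{ab}}W_{ab}^2 .
\]
By \eqref{eq:qbound} we have $0\le c'\le3q'$, and so $0\le c_{ab}/q_{ab}\le3$.
\end{proof}

\section{Proofs of the theorem and the corollary}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
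We have $F(M)=\frac3{32}|M|^2+G(\cA(M))$ with $\cA$ linear. By Lemma~\ref{lem:G}, $F$ is real analytic and satisfies \eqref{eq:ellipticity} with $\lambda=\frac3{16}$ and $\Lambda=\frac3{16}+3\|\cA\|^2$, where $\|\cA\|$ is the operator norm.

Let $\varphi\in C_c^\infty(\R^5)$. By \eqref{eq:first} and Lemma~\ref{lem:G}, $DG(\cA(D^2u))=DG(q(N))=N^3$ away from the origin. Hence
\[
 DF(D^2u):D^2\varphi=\tfrac3{16}D^2u:D^2\varphi+\tr(N^3\cL\varphi).
\]
We integrate by parts twice on $\R^5\setminus B_\varepsilon$. Both $D^2u$ and $N^3$ are zero-homogeneous and smooth off the origin. The boundary terms are therefore $O(\varepsilon^3)$, and the new integrands are $O(r^{-2})$, hence integrable. Letting $\varepsilon\to0$ and using the cyclicity of the trace and \eqref{eq:second}, we get
\[
 \int_{\R^5}DF(D^2u):D^2\varphi\dd x
 =\int_{\R^5}\Bigl(\tfrac3{16}\Delta^2u+\tr\cL(N^3)\Bigr)\varphi\dd x=0 .
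\]
This proves \eqref{eq:EL}. As $DF(D^2u)$ is bounded, \eqref{eq:EL} extends to all $\varphi\in W^{2,2}_0(\Omega)$. The lower bound in \eqref{eq:ellipticity} gives
\[
 F(D^2u+D^2\varphi)-F(D^2u)\ge DF(D^2u):D^2\varphi+\frac\lambda2|D^2\varphi|^2,
\]
and integration over $\Omega$ yields \eqref{eq:gap}.

On $\partial B_1$ we have $u=P$ and, by homogeneity, $\partial_\nu u=2P$. The $W^{2,2}$ functions with these boundary values are exactly the elements of $u+W^{2,2}_0(B_1)$. If $u+\varphi$ is a minimizer in this class, then \eqref{eq:gap} forces $D^2\varphi=0$, and hence $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n}]
For $M\in\Sym(n)$, let $M'$ be its upper left $5\times5$ block, and set
\[
 F_n(M)=\tfrac3{32}|M|^2+G(\cA(M')),\qquad
 v(x,y)=u(x)\quad\text{for }(x,y)\in\R^5\times\R^{n-5}.
\]
Then $F_n$ is real analytic and satisfies \eqref{eq:ellipticity} with the same constants as $F$. For $\varphi\in C_c^\infty(\R^n)$ we have $DF_n(D^2v):D^2\varphi=DF(D^2u):D_x^2\varphi$. By Theorem~\ref{thm:main}, the integral of this expression in $x$ vanishes for each $y$. So $v$ solves \eqref{eq:EL}, and it is a minimizer by convexity, as above. Its singular set is as claimed because $\Sing(u)=\{0\}$.
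\end{proof}

\begin{remark}
The coefficient $\frac{11}4$ in \eqref{eq:A} balances two requirements. If it is replaced by a parameter $a$, the computations of Section~\ref{s:identities} give
\[
 \cL u=3N^5+(4a-31)N^3+(96-12a)N,\qquad \tr\cL(N^3)=\tfrac34(a-3)\Delta^2u .
\]
The coefficient of $|M|^2$ in $F$ must then be $\frac38(3-a)$, which is positive when $a<3$. For such $a$, the quintic has positive derivative on $\R$ exactly when $a>\frac14(21-2\sqrt{30})\approx2.51$. We chose the value in this interval for which the square in \eqref{eq:q} has integer coefficients.
\end{remark}

\end{document}
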